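# The Convergence Rate of Projection Pursuit Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projection pursuit regression (PPR) algorithm of Friedman and Stuetzle adds one ridge function at a time. Jones proved in 1987 that it converges, but its worst-case rate has remained unknown, because the existing lower bounds concern dictionaries built in $\ell^2$ rather than ridge functions. We determine the exponent. In every dimension $p\ge2$, the worst-case error after $k$ steps on absolutely convergent sums of ridge functions is $k^{-\alpha_*+o(1)}$, where $\alpha_*\approx0.182$ is the exponent of abstract matching pursuit. A single distribution attains this rate at all large $k$, and its density can be taken arbitrarily close to any given bounded density. The same exponent is the worst case over designs for the fixed polynomial $m(x)=x_2-x_1^2$. Refitting the earlier terms, which guarantees $k^{-1/2}$, is therefore polynomially faster on actual PPR problems. In contrast, when the design is exactly uniform on a ball, the unmodified algorithm attains the optimal rate $k^{-s/(p-1)}$ on every Sobolev class.

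## 1. Introduction

Projection pursuit regression, introduced by Friedman and Stuetzle [5], approximates a regression function $m(x)=\mathbf E(Y\mid X=x)$, $x\in\mathbb R^p$, by a sum of ridge functions,
$$m(x)\approx g_1(\theta_1^\top x)+\dots+g_k(\theta_k^\top x).$$
Each new term is the ridge function that best fits the current residual. In the basic algorithm the earlier terms are left unchanged. The same scheme underlies matching pursuit and least squares boosting.

Huber [8] conjectured that the population version converges in $L^2$, and Jones [9] proved this for every distribution of $X$. The next question is how many terms are needed. Much of the later theory answers it for modified algorithms. Jones [10] obtained the rate $k^{-1/2}$ by shrinking the previous fit at each step, and the same rate holds when the coefficients are refitted [1, 2]. Siegel and Xu [18] showed that refitting does better still for compact dictionaries of small entropy. Zhan, Zhang and Xia [20] brought this idea to PPR in their additive greedy algorithm, on which their ensemble estimator is built. These improved upper bounds do not tell us whether the original algorithm is actually slower.

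The general bounds for the original algorithm treat the ridge functions as an arbitrary dictionary. The exponent in the upper bound rose from $1/6$ [2] to $11/62$ [12] and then to $\alpha_*\approx0.182$ [19]. Lower bounds were given in [13, 14], and Klusowski and Siegel [11] proved that $\alpha_*$ is sharp for general dictionaries. In those examples the algorithm may use only a list of vectors designed to mislead it. PPR may use every direction and every univariate function, so it could conceivably be much faster. To our knowledge, no example has shown that it ever falls short of $k^{-1/2}$ on absolutely convergent sums of ridge functions.

The purpose of this paper is to settle the exponent for PPR itself.

### 1.1. Related work and our contribution

- **The exact exponent.** For every $p\ge 2$ we construct one distribution for which every run of PPR has error $k^{-\alpha_*+o(1)}$. Such examples exist arbitrarily close to any bounded design density (Theorem 1).

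- **A smooth regression function does not help.** The worst case over designs has the same exponent for a fixed quadratic polynomial in the plane (Theorem 2).

- **Optimality under the uniform design.** On the ball, PPR without refitting matches the best approximation rate by ridge functions on all Sobolev classes (Theorem 3).

The number $\alpha_*$, the upper bound and the extremal sequence in $\ell^2$ are taken from [11, 19]. The new ingredient in Theorems 1 and 2 is a way of making all the ridge functions together behave like a prescribed finite dictionary. It uses fine parallel stripes, in the spirit of Falconer's sets with prescribed projections [4].

Theorem 3 rests on the orthogonal polynomial decomposition of Logan and Shepp [15] and Petrushev [17]. Related decompositions were used for tomography in [7] and for ridge approximation in [3]. Comparing a greedy step with a random one is a standard device; see [6].

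### 1.2. Organization of this paper

Section 2 defines the algorithm and gives its worst-case rate. Section 3 treats smooth regression functions. The proofs are in Section 4, and Section 5 discusses what remains open.

## 2. PPR with the pure greedy alg&#111;rithm

Write $\|\xi\|=(\mathbf E\xi^2)^{1/2}$. A *design* is a random vector $X\in\mathbb R^p$ that has a density, and a *direction* is a unit vector $\theta$. Put
$$P_\theta\xi=\mathbf E(\xi\mid\theta^\top X).$$

**PPR (population version).** Start with $r_0=m(X)$. For $k\ge1$, choose
$$\theta_k\in\arg\max_\theta\|P_\theta r_{k-1}\|,\qquad r_k=r_{k-1}-P_{\theta_k}r_{k-1}.\tag{2.1}$$

Thus $\|r_k\|$ is the error of the $k$-term fit. The noise $Y-m(X)$ plays no role because every $P_\theta$ annihilates it. A maximizer exists by Lemma 1 below. Any sequence of maximizers is called a *run*.

The size of a PPR expansion is measured by
$$\|m\|_{\rm PP}=\inf\Big\{\sum_j\|g_j(\vartheta_j^\top X)\|:\ m(X)=\sum_j g_j(\vartheta_j^\top X)\Big\}.$$
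Algorithm (2.1) is the pure greedy algorithm for the dictionary of all ridge functions of norm one. Let $\gamma>1$ be the root of
$$(1+\gamma)^{1/(2+\gamma)}\Big(1+\frac1{1+\gamma}\Big)=1+\frac1\gamma,$$
and put $\alpha_*=\gamma/(2(2+\gamma))\approx 0.182$. Sil'nichenko's bound [19], in the form recorded in [11, Section 1], gives
$$\|r_k\|\le C\|m\|_{\rm PP}\,k^{-\alpha_*}\tag{2.2}$$
for every design and every run. Our main result is the matching lower bound.

**Theorem 1 (lower bound of PPR).** *Let $p\ge2$ and $\varepsilon\in(0,1)$. Let $f_0$ be a bounded probability density on $\mathbb R^p$, and let $\bar m$ be a finite sum of bounded Lipschitz ridge functions, possibly zero. There are a design $X$ with density $f$ and a function $m$ such that*
$$\|f-f_0\|_1\le\varepsilon,\qquad \sup f\le(1+\varepsilon)\sup f_0,\qquad\|m-\bar m\|_{\rm PP}\le\varepsilon,$$
*and every run of PPR satisfies*
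$$\lim_{k\to\infty}\frac{\log\|r_k\|}{\log k}=-\alpha_*.$$
*If $f_0$ has compact support, so does $f$.*

**Remark 1.** For the same $X$ and $m$, the orthogonal greedy algorithm has error at most $\|m\|_{\rm PP}k^{-1/2}$ [2]. To reach error $t$ it needs $O(t^{-2})$ ridge functions. The original algorithm needs $t^{-1/\alpha_*+o(1)}$, and $1/\alpha_*\approx5.5$.

## 3. PPR for smooth regression functions

The ridge functions that make up $m$ in Theorem 1 oscillate rapidly. The next result shows that the design alone can cause the slow rate.

**Theorem 2 (a quadratic polynomial).** *Let $p=2$ and $m(x)=x_2-x_1^2$. For every $\alpha>\alpha_*$ there is $c>0$ with the following property. For every $K\ge1$ there is a design with a positive $C^\infty$ density and $\|X_1^2\|+\|X_2\|\le4$ under which every run satisfies*
$$\|r_k\|\ge c\,k^{-\alpha},\qquad 1\le k\le K.$$

Here $\|m\|_{\rm PP}\le4$. By (2.2), the largest error after $k$ steps over these designs is $k^{-\alpha_*+o(1)}$, although $m$ is exactly a sum of two ridge functions.

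The uniform design behaves quite differently.

**Theorem 3 (the uniform design).** *Let $X$ be uniform on the unit ball $\mathbb B^p$, $p\ge2$, and let $s>0$. For every $m$ in the Sobolev space $W_2^s(\mathbb B^p)$, every run satisfies*
$$\|r_k\|\le C(s,p)\,\|m\|_{W_2^s}\,k^{-s/(p-1)}.$$
*If $m$ is a polynomial of degree at most $N$, then $\|r_k\|^2\le(1-D_N^{-1})^k\|m\|^2$, where $D_N=\binom{N+p-1}{p-1}$.*

**Remark 2.** Maiorov [16] proved that the best approximation of the unit ball of $W_2^s(\mathbb B^p)$ by sums of $k$ arbitrary ridge functions has error of order $k^{-s/(p-1)}$. In this setting even joint optimization of all directions and ridge functions improves the worst-case error by at most a constant factor.

## 4. Proofs

Sets of directions are always taken to be symmetric under $\theta\mapsto-\theta$. The probability space is enlarged by independent variables when needed. We write $P'_\theta$ and $P^i_\theta$ for conditional expectation given $\theta^\top X'$ and $\theta^\top X^i$.

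For $f\in L^1(\mathbb R^p)$, let $R_\theta f(t)$ be the integral of $f$ over the hyperplane $\theta^\top x=t$. Then $\|R_\theta f\|_1\le\|f\|_1$. The map $\theta\mapsto R_\theta f$ is continuous in $L^1$, as is seen first for $f\in C_c^\infty$ and then by density.

For integrable $\xi$, let $f_\xi$ be the density of the signed measure $A\mapsto\mathbf E(\xi 1_{X\in A})$. Define $f'_\xi$ in the same way from $X'$. Then
$$\mathbf E|P_\theta\xi|=\|R_\theta f_\xi\|_1.\tag{4.1}$$
For any conditional expectation $P$ and any $M>0$,
$$\|P\xi\|^2=\mathbf E(\xi P\xi)\le M\,\mathbf E|P\xi|+\|\xi1_{|\xi|>M}\|\,\|\xi\|.\tag{4.2}$$
So, uniformly over a relatively compact subset of $L^2$, $\|P\xi\|$ is small whenever $\mathbf E|P\xi|$ is small.

**Lemma 1 (continuity).** *Let $X$ be a design.*

*(a) If $S$ takes finitely many values, then $(\theta,\xi)\mapsto\mathbf E(\xi\mid\theta^\top X,S)$ is continuous into $L^2$.*

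*(b) For compact $\mathcal K\subset L^2$ and $\varepsilon>0$ there is $\delta>0$ such that $|X'-X|\le\delta$ implies $\|(I-P'_\theta)P_\theta\xi\|\le\varepsilon$ for all $\theta$ and all $\xi\in\mathcal K$.*

*Proof.* (a) Conditional expectations are contractions, so we may fix $\xi$. Let $\theta_n\to\theta$, and write $\xi=\xi_1+\xi_2$ with $\xi_1=\mathbf E(\xi\mid\theta^\top X,S)$. Approximating $\xi_1$ by bounded Lipschitz functions of $(\theta^\top X,S)$ shows that $\mathbf E(\xi_1\mid\theta_n^\top X,S)\to\xi_1$. Also
$$\mathbf E|\mathbf E(\xi_2\mid\theta_n^\top X,S)|=\sum_s\|R_{\theta_n}f_{\xi_21_{S=s}}\|_1\to0.$$
By (4.2) this convergence holds in $L^2$.

(b) By (a), the pairs $(\theta,P_\theta\xi)$ form a compact set. Cover it by finitely many open sets $\{(\theta,\zeta):\|\zeta-u(\theta^\top X)\|<\varepsilon/2\}$ with $u$ bounded and Lipschitz. For small $\delta$, each of these $u$ satisfies $|u(\theta^\top X')-u(\theta^\top X)|\le\varepsilon/2$. $\square$

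The next lemma moves $X$ slightly so that one projection reveals a label $S$, while no projection reveals anything else that is new. Stripes of a single width would not suffice, because a slightly tilted hyperplane could resonate with them. We use many widely separated widths, so that only one can resonate at a time.

**Lemma 2 (one direction).** *Let $X$ be a design and let $S$ take values in $\{0,\dots,L\}$. Let $V$ be an open set of directions containing $\varphi$. Let $\mathcal K\subset L^1$ be relatively compact, $\varepsilon>0$ and $0<\eta\le1/2$. Put $\ell_0=1-\eta$ and $\ell_s=\eta/(2L)$ for $s\ge1$. There is a design $X'$ with $|X'-X|\le\varepsilon$ and the following properties.*

*(i) There are sets $C_0,\dots,C_L\subset\mathbb R$, at positive distances from one another, with $\varphi^\top X'\in C_S$.*

*(ii) If $\xi\in\mathcal K$ and $\theta\notin V$, then $\mathbf E|P'_\theta\xi|\le\mathbf E|P_\theta\xi|+\varepsilon$.*

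*(iii) If $\xi\in\mathcal K$ and $\theta$ is arbitrary, then $\mathbf E|P'_\theta\xi|\le\sum_s\mathbf E|P_\theta(\xi1_{S=s})|+\varepsilon$.*

*(iv) If $\xi$ is the indicator of a subset of $\{S=s\}$, then $\sup f'_\xi\le\ell_s^{-1}\sup f_\xi$. If also $s=0$ and $\xi\in\mathcal K$, then $\|f'_\xi-f_\xi\|_1\le3\eta$.*

*Proof.* All the estimates are stable under $L^1$ approximation of $\xi$, so we may assume that $\mathcal K$ is finite. Rotate so that $\varphi=e_1$.

Choose disjoint closed intervals $A_s\subset(0,1)$ of lengths $\ell_s$. Let $c_s$ be the $1$-periodic extension of $1_{A_s}/\ell_s$. Partition $\mathbb R$ into intervals $I_1,\dots,I_Q$ with rational endpoints such that
$$\mathbf E(|\xi|1_{X_1\in I_l})\le\varepsilon/2\qquad(\xi\in\mathcal K,\ l\le Q).\tag{4.3}$$
Let $n$ tend to infinity through multiples of the denominators of these endpoints. Take new independent variables $U_s$, uniform on $A_s$. On $\{X_1\in I_l\}$ define
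$$X'_1=n^{-l}\big(\lfloor n^lX_1\rfloor+U_S\big),$$
and leave the other coordinates unchanged. Then $|X'-X|\le1/n$, and (i) holds.

Let $f_{s,l}$ be the density associated with $\xi1\{S=s,X_1\in I_l\}$. Its counterpart under $X'$ is obtained by averaging $f_{s,l}$ in $x_1$ over cells of length $n^{-l}$ and multiplying by $c_s(n^lx_1)$. This proves the first part of (iv) and gives
$$f'_\xi=\sum_{s,l}c_s(n^lx_1)f_{s,l}+o(1)\quad\text{in }L^1.\tag{4.4}$$
Recall that $\int u(Nx_1)g\,dx\to\int_0^1u\cdot\int g$ as $N\to\infty$, for bounded $1$-periodic $u$ and integrable $g$. Since $\int_0^1|c_0-1|=2\eta$, the rest of (iv) follows.

To prove (ii) and (iii), fix $g\in L^1(\mathbb R^p)$ and $c=c_s$. Let $N\to\infty$, let $\theta$ vary with $N$, and put $\kappa=N|e_1-(e_1^\top\theta)\theta|$. We claim that
$$\begin{aligned}
&\|R_\theta[c(Nx_1)g]-R_\theta g\|_1\to0&&\text{if }\kappa\to\infty,\\
&\|R_\theta[c(Nx_1)g]\|_1\to\|R_{e_1}g\|_1&&\text{if }\kappa\to0,\\
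&\limsup\|R_\theta[c(Nx_1)g]\|_1\le\|g\|_1&&\text{in all cases.}
\end{aligned}\tag{4.5}$$
The last line follows from periodic averaging. For the first two, approximation allows us to take $g\in C_c^\infty$ and $c$ smooth, nonnegative and of mean one.

The function $c-1$ has a bounded primitive. Integrating by parts within each hyperplane, along $e_1-(e_1^\top\theta)\theta$, bounds the first expression by $O(1/\kappa)$.

If $\kappa\to0$, we may assume that $\theta\to e_1$. On the part of $\{\theta^\top x=t\}$ in the support of $g$, we have $Nx_1=Nt\,e_1^\top\theta+O(\kappa)$. Hence
$$R_\theta[c(Nx_1)g](t)=c(Nt\,e_1^\top\theta)\,R_{e_1}g(t)+o(1)$$
uniformly in $t$. Periodic averaging gives the second line of (4.5).

Suppose now that (ii) or (iii) fails for a fixed $\xi$ along a sequence $(n,\theta_n)$ with $n\to\infty$. Pass to a subsequence on which $\theta_n\to\theta$ and each $\kappa_l=n^l|e_1-(e_1^\top\theta_n)\theta_n|$ converges in $[0,\infty]$.

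If $\theta\ne\pm e_1$, then every $\kappa_l\to\infty$. By (4.4) and (4.5), $\|R_{\theta_n}(f'_\xi-f_\xi)\|_1\to0$. In view of (4.1), neither (ii) nor (iii) can fail. This case covers every sequence outside $V$.

If $\theta=\pm e_1$, then at most one $\kappa_l$ has a limit in $(0,\infty)$, because $\kappa_{l+1}=n\kappa_l$. Apply the last line of (4.5) and (4.3) to that index, and the first two lines to the others. This gives
$$\limsup\|R_{\theta_n}f'_\xi\|_1\le\sum_{s,l}\|R_{e_1}f_{s,l}\|_1+\varepsilon/2 .$$
For fixed $s$, the functions $R_{e_1}f_{s,l}$ have disjoint supports. The double sum therefore equals
$$\sum_s\|R_{e_1}f_{\xi1_{S=s}}\|_1=\lim\sum_s\|R_{\theta_n}f_{\xi1_{S=s}}\|_1.$$
So (iii) cannot fail in this case either. $\square$

**Lemma 3 (finitely many directions).** *Let $X$ be a design with density $f$, and let $S_1,\dots,S_N$ take values in $\{0,\dots,L\}$. Let $V_1,\dots,V_N$ be disjoint open sets of directions, with $\varphi_j\in V_j$. Define*
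$$\Pi_\theta=\mathbf E(\,\cdot\mid\theta^\top X,S_j)\ \text{ for }\theta\in V_j,\qquad \Pi_\theta=P_\theta\ \text{ for }\theta\notin\textstyle\bigcup_jV_j.$$
*Let $\mathcal K\subset L^2$ be relatively compact, $\varepsilon>0$ and $0<\eta\le1/2$. There is a design $X'$, with density $f'$ and $|X'-X|\le\varepsilon$, that has the following properties.*

*(a) $\|P'_\theta\xi\|\le\|\Pi_\theta\xi\|+\varepsilon$ for all $\theta$ and all $\xi\in\mathcal K$.*

*(b) There is $\delta>0$ such that each $S_j$ is a function of $\varphi_j^\top X''$ whenever $|X''-X'|\le\delta$.*

*(c) If $(S_1,\dots,S_N)$ is independent of $X$ and equals zero with probability at least $1-w$, then*
$$\|f'-f\|_1\le2w+3N\eta,\qquad\sup f'\le\big\{(1-\eta)^{-N}+w(2L/\eta)^N\big\}\sup f.$$

*Proof.* Put $\xi_\theta=\xi-\Pi_\theta\xi$. By Lemma 1, the variables $\xi_\theta$ and $\xi_\theta1_{S_j=s}$, for $\xi\in\mathcal K$ and all $\theta,j,s$, form a relatively compact set. Add to it the indicator of $\{S_1=\dots=S_N=0\}$.

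Apply Lemma 2 to this set $N$ times, using $(S_j,\varphi_j,V_j)$ at the $j$th step and accuracy at most $\varepsilon'$. Make the displacements after step $j$ total less than a quarter of the separation obtained in (i) at that step. This gives (b). Part (c) follows by applying (iv) to each value of the vector of labels.

If $\theta\in V_j$, then $P_\theta(\xi_\theta1_{S_j=s})=0$ for every $s$. Apply (ii) to these variables during the first $j-1$ steps, (iii) at step $j$, and (ii) to $\xi_\theta$ afterwards. We obtain
$$\mathbf E|P'_\theta\xi_\theta|\le(L+1)N\varepsilon'.$$
If $\theta$ lies in no $V_j$, the same bound follows from (ii) alone. For small $\varepsilon'$, (4.2) gives $\|P'_\theta\xi_\theta\|\le\varepsilon$, which implies (a). $\square$

We use the following example of Klusowski and Siegel [11, Section 2.1, Propositions 1 and 2], with the indices shifted.

**The abstract example.** *For every $\alpha\in(\alpha_*,1/2)$, there are unit vectors $d_{-1},d_0,d_1,\dots$ and vectors $\rho_0,\rho_1,\dots$ in a Hilbert space, and a constant $c>0$, such that $\rho_0=\lambda d_{-1}+\lambda'd_0$ for some real $\lambda,\lambda'$ and, for all $n\ge0$,*
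$$\begin{gathered}
q_{n+1}:=\langle\rho_n,d_{n+1}\rangle>|\langle\rho_n,d_j\rangle|\quad(j\ne n+1),\\
\rho_{n+1}=\rho_n-q_{n+1}d_{n+1},\qquad\|\rho_n\|\ge c(n+1)^{-\alpha}.
\end{gathered}\tag{4.6}$$

The $\rho_n$ may be rescaled, and we always take $\|\rho_0\|\le1$. Their norms decrease with $n$.

Fix a horizon $K$ and let $H=\operatorname{span}(d_{-1},\dots,d_K)$. Let $Z$ be a standard Gaussian vector in $H$. Let $B$ be an independent Bernoulli variable with mean $w\in(0,1]$. Then
$$W(h)=w^{-1/2}B\langle h,Z\rangle$$
is a linear isometry from $H$ into the centered variables in $L^2$.

Given $\varepsilon>0$, choose a step function $\psi:\mathbb R\to\{1,\dots,L\}$ such that $\|G-\mathbf E(G\mid\psi(G))\|\le\varepsilon$ for standard normal $G$. Define the labels $S_j=B\,\psi(\langle d_j,Z\rangle)$ for $-1\le j\le K$. The number $L$ does not depend on $w$, and
$$\mathbf E(W(h)\mid S_j)=0\ \ (h\perp d_j),\qquad\|W(d_j)-\mathbf E(W(d_j)\mid S_j)\|\le\varepsilon.\tag{4.7}$$

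Let $V_{-1},\dots,V_K$ be disjoint open sets of directions, with $\varphi_j\in V_j$. We say that a design *imitates the example with accuracy $\varepsilon$* if, for every $j$,
$$\begin{gathered}
\|P_\theta W(h)\|\le\varepsilon\qquad(\theta\in V_j,\ h\perp d_j,\ \|h\|\le1),\\
\|W(d_j)-P_{\varphi_j}W(d_j)\|\le\varepsilon.
\end{gathered}\tag{4.8}$$

**Lemma 4 (one step).** *Suppose that (4.8) holds, $e\ge\varepsilon$ and $n<K$. Then $\|P_{\varphi_{n+1}}W(\rho_n)\|\ge q_{n+1}-2\varepsilon$. If $\theta\in\bigcup_jV_j$ and*
$$\|P_\theta W(\rho_n)\|^2\ge\|P_{\varphi_{n+1}}W(\rho_n)\|^2-e,$$
*then*
$$\|(I-P_\theta)W(\rho_n)-W(\rho_{n+1})\|\le C\sqrt e,$$
*where $C$ depends only on the example and on $K$.*

*Proof.* For $\theta\in V_j$, (4.8) gives
$$\|P_\theta W(\rho_n)-\langle\rho_n,d_j\rangle P_\theta W(d_j)\|\le\varepsilon.\tag{4.9}$$
Taking $\theta=\varphi_{n+1}$ and using the second part of (4.8) proves the first assertion.

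The norm in the second assertion is at most $2$, so it suffices to treat small $e$. The hypothesis and (4.9) yield
$$\langle\rho_n,d_j\rangle^2\,\|P_\theta W(d_j)\|^2\ge q_{n+1}^2-8e.$$
Only finitely many strict inequalities from (4.6) are involved, so for small $e$ this forces $j=n+1$. It then gives $q_{n+1}^2\|(I-P_\theta)W(d_{n+1})\|^2\le8e$. By (4.9), the required norm is at most $e+\sqrt{8e}$. $\square$

*Proof of Theorem 1.* We superpose infinitely many examples with increasing horizons. Once an example has passed its horizon, we lose control of its residual. To keep that residual from interfering, we place all the directions of the next example in a very small cap. The old residual may then affect when the algorithm visits the cap, but it cannot affect which dictionary element is chosen there.

**Step 1: parameters.** Take $\alpha_i\downarrow\alpha_*$. For each $i$, take an example with exponent $\alpha_i$, scaled so that $|\lambda_i|+|\lambda_i'|=2^{-i}\varepsilon$. Its vectors are denoted by $d^i_j$ and $\rho^i_n$. Choose horizons $K_1<K_2<\cdots$ such that
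$$\|\rho^i_k\|\ge2k^{-\alpha_i-1/i}\qquad(k>K_{i-1},\ i\ge2).\tag{4.10}$$

Let $C_i\ge2$ be the constant specified in Step 3. It depends only on example $i$, on $K_i$ and on $\sup|\bar m|$. Given $\varepsilon_i$, define
$$e_{i,0}=(K_i+3)\varepsilon_i,\qquad e_{i,k+1}=C_i\sqrt{e_{i,k}}.$$
Choose $1=\varepsilon_0>\varepsilon_1>\cdots$ successively so small that
$$e_{i,K_i}\le\min\big\{\|\rho^i_{K_i}\|/4,\ 2^{-i-1}\varepsilon_{i-1}\big\}.$$
Then $2e_{i,k}\le e_{i,k+1}<1$ for $k<K_i$, and
$$\sum_{l>i}2e_{l,K_l}\le\varepsilon_i.\tag{4.11}$$
Finally, fix disjoint open sets of directions $U_i$ and points $\theta_i^*\in U_i$.

**Step 2: the distribution.** Let $X^0$ have density $f_0$. We construct designs $X^i$, with densities $f_i$, in stages. Let $\mathcal F_i$ be generated by all variables introduced through stage $i$.

At stage $i$ we introduce $W_i$ and labels $S_{i,j}$ for example $i$. They are independent of $\mathcal F_{i-1}$ and satisfy (4.7) with accuracy $\varepsilon_i$. The Bernoulli mean $w_i$ is chosen below. Put
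$$F_i=\lambda_i\mathbf E(W_i(d^i_{-1})\mid S_{i,-1})+\lambda_i'\mathbf E(W_i(d^i_0)\mid S_{i,0}).$$
Then $\|F_i-W_i(\rho^i_0)\|\le\varepsilon_i$.

Let $\mathcal K_i$ consist of all the variables
$$(I-P^{i-1}_{\vartheta_k})\cdots(I-P^{i-1}_{\vartheta_1})\Big(\bar m(X^{i-1})+\sum_{l<i}F_l\Big),\qquad0\le k\le K_i,$$
with arbitrary directions $\vartheta_1,\dots,\vartheta_k$. By Lemma 1, this is a compact subset of $L^2(\mathcal F_{i-1})$. We can therefore choose disjoint open sets $V_{i,j}\ni\varphi_{i,j}$, $-1\le j\le K_i$, whose union $V^i\subset U_i$ is so close to $\pm\theta_i^*$ that
$$\|P^{i-1}_\theta\zeta-P^{i-1}_{\theta^*_i}\zeta\|\le\varepsilon_i\qquad(\theta\in V^i,\ \zeta\in\mathcal K_i).\tag{4.12}$$

Choose $\eta_i$, and then $w_i$, so small that Lemma 3(c) will give
$$\|f_i-f_{i-1}\|_1\le2^{-i}\varepsilon,\qquad\sup f_i\le(1+\varepsilon)^{2^{-i}}\sup f_{i-1}.$$
Obtain $X^i$ from $X^{i-1}$ by Lemma 3, with accuracy at most $2^{-i-1}\varepsilon_i$. Apply it to the compact set consisting of
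$$W_l(h)\quad(\|h\|\le1),\qquad (I-P^{l-1}_\theta)\zeta\quad(\zeta\in\mathcal K_l,\ \theta\text{ arbitrary}),$$
for all $l\le i$.

Each displacement can be as small as we please. We make $X^i$ converge uniformly to a limit $X$, and we make $|X-X^i|$ small enough to meet three requirements, each of which is known once $X^i$ has been built:

- Lemma 3(b) applies to $X$ for the labels of stage $i$, if $i\ge1$.
- Lemma 1(b) applies to $X^i$ and $\mathcal K_{i+1}$ with accuracy $\varepsilon_{i+1}/2$.
- $|\bar m(X)-\bar m(X^i)|\le\varepsilon_{i+1}$.

The $f_i$ converge in $L^1$ to the density $f$ of $X$. It satisfies the bounds in the theorem, and it has compact support if $f_0$ does. Each $S_{i,j}$ is a function of $\varphi_{i,j}^\top X$, so $F_i$ is a sum of two ridge functions of $X$. Hence
$$m(X)=\bar m(X)+\sum_iF_i$$
satisfies $\|m-\bar m\|_{\rm PP}\le\varepsilon$.

We next transfer the projection estimates to $X$. If $\xi$ is $\mathcal F_{i-1}$-measurable, then at stage $i$ we have $\Pi_\theta\xi=P^{i-1}_\theta\xi$, by independence. Also $\Pi_\theta W_i(h)=0$ if $\theta\notin V^i$, or if $\theta\in V_{i,j}$ and $h\perp d^i_j$. Moreover,
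$$\|P_\theta\xi\|\le\liminf_i\|P^i_\theta\xi\|.$$
Indeed, the left side is the supremum of $\mathbf E[\xi u(\theta^\top X)]/\|u(\theta^\top X)\|$ over bounded continuous $u$.

Summing the errors in Lemma 3(a), and using (4.7), shows that $X$ imitates example $i$ with accuracy $\varepsilon_i$. It also gives
$$\|P_\theta W_i(h)\|\le\varepsilon_i\qquad(\theta\notin V^i,\ \|h\|\le1),\tag{4.13}$$
and $\|P_\theta(I-P^{i-1}_\theta)\zeta\|\le\varepsilon_i/2$ for $\zeta\in\mathcal K_i$. Combining the last bound with Lemma 1(b), we get
$$\|P_\theta\zeta-P^{i-1}_\theta\zeta\|\le\varepsilon_i\qquad(\zeta\in\mathcal K_i,\ \theta\text{ arbitrary}).\tag{4.14}$$

**Step 3: the run follows every example up to its horizon.** Fix a run and put $T_k=(I-P_{\theta_k})\cdots(I-P_{\theta_1})$. For $k\le K_i$, first replace $\bar m(X)$ by $\bar m(X^{i-1})$, and then use (4.14) once for each factor. This yields $\zeta\in\mathcal K_i$ with
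$$\Big\|T_k\Big(\bar m(X)+\sum_{l<i}F_l\Big)-\zeta\Big\|\le(k+1)\varepsilon_i.\tag{4.15}$$

We prove by induction on $k$ that, for every $i$ with $K_i\ge k$, there is an integer $n_i\in[0,k]$ such that
$$\|T_kF_i-W_i(\rho^i_{n_i})\|\le e_{i,k}.\tag{4.16}$$
This holds for $k=0$. Suppose it holds at $k$, and fix $i$ with $K_i>k$.

If $\theta_{k+1}\notin V^i$, keep $n_i$ unchanged. By (4.13), the new error is at most $e_{i,k}+\varepsilon_i\le e_{i,k+1}$.

Suppose that $\theta_{k+1}\in V^i$. Write $\omega=W_i(\rho^i_{n_i})$ and $\zeta^*=P^{i-1}_{\theta_i^*}\zeta$, with $\zeta$ as in (4.15). Consider any $\theta\in V^i$. By (4.12) and (4.14),
$$\|P_\theta\zeta-\zeta^*\|\le2\varepsilon_i.\tag{4.17}$$
For $l>i$ we have $\theta\notin V^l$. Hence (4.13), (4.16) and (4.11) give $\sum_{l>i}\|P_\theta T_kF_l\|\le\varepsilon_i$. Adding the errors,
$$\|P_\theta r_k-\zeta^*-P_\theta\omega\|\le e_{i,k}+(K_i+3)\varepsilon_i\le2e_{i,k}.$$
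By independence, $\langle\zeta^*,\omega\rangle=0$. By (4.17), $\|(I-P_\theta)\zeta^*\|\le2\varepsilon_i$. Thus $|\langle\zeta^*,P_\theta\omega\rangle|\le2\varepsilon_i$, and
$$\Big|\,\|P_\theta r_k\|^2-\|\zeta^*\|^2-\|P_\theta\omega\|^2\Big|\le C_0e_{i,k}\qquad(\theta\in V^i),$$
where $C_0\ge1$ depends only on $\sup|\bar m|$.

The term $\|\zeta^*\|^2$ does not depend on $\theta$. Since $\theta_{k+1}$ maximizes $\|P_\theta r_k\|$, comparison with $\varphi_{i,n_i+1}$ gives
$$\|P_{\theta_{k+1}}\omega\|^2\ge\|P_{\varphi_{i,n_i+1}}\omega\|^2-2C_0e_{i,k}.$$
Lemma 4 now proves (4.16) at time $k+1$, with $n_i$ increased by one, provided that $C_i\ge1+C\sqrt{2C_0}$. Here $C$ is the constant of Lemma 4 for example $i$. This completes the induction.

**Step 4: conclusion.** Let $k\le K_i$. By (4.15), (4.16) and (4.11), $r_k$ is within $2e_{i,K_i}$ of
$$\zeta+W_i(\rho^i_{n_i})+\sum_{l>i}W_l(\rho^l_{n_l}).$$
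These terms are mutually orthogonal. Since $n_i\le k\le K_i$,
$$\|r_k\|\ge\|\rho^i_{n_i}\|-2e_{i,K_i}\ge\tfrac12\|\rho^i_k\|.$$
By (4.10), $\|r_k\|\ge k^{-\alpha_i-1/i}$ whenever $K_{i-1}<k\le K_i$ and $i\ge2$. Together with (2.2), this proves the theorem. $\square$

*Proof of Theorem 2.* We may assume that $\alpha<1/2$. Take the example (4.6) with $\|\rho_0\|=1$, and put $\Lambda=|\lambda|+|\lambda'|$. Then
$$|\langle\rho_n,\rho_0\rangle|\le\Lambda q_{n+1}.\tag{4.18}$$
Use horizon $K$ and $w=1$, so that $F=W(\rho_0)$ is standard normal. Let $G$ be a standard normal variable independent of $Z$. For $0<\tau\le1$, define
$$X^0=(G,\ G^2+\tau F).$$
Then $m(X^0)=\tau F$.

We first choose $\tau$, independently of $K$, so that
$$\sup_\theta\|P^0_\theta F\|\le1/(2\Lambda).\tag{4.19}$$
For $\theta=(a,b)$, let $\pi_\theta$ be the density of $aG+bG^2$. The change of variables formula and Scheffé's lemma show that $\theta\mapsto\pi_\theta$ is continuous in $L^1$. These densities therefore form a compact set, on which translation is uniformly continuous. Since $\mathbf EF=0$,
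$$\mathbf E|P_\theta^0F|\le\mathbf E\big(|F|\,\|\pi_\theta(\cdot-\tau bF)-\pi_\theta\|_1\big).$$
The right side tends to zero uniformly in $\theta$ as $\tau\to0$. By (4.2), this gives (4.19).

We have $\mathbf E(W(h)\mid X^0)=\langle h,\rho_0\rangle F$. Hence (4.18) and (4.19) imply
$$\|P^0_\theta W(\rho_n)\|\le q_{n+1}/2\qquad(n<K,\ \theta\text{ arbitrary}).$$

Fix a small $\varepsilon>0$, and take labels satisfying (4.7) with accuracy $\varepsilon/2$. For $h\perp d_j$, the variable $\mathbf E(W(h)\mid\theta^\top X^0,S_j)$ vanishes at $\theta=e_1$. By Lemma 1, its norm is at most $\varepsilon/2$ for all such $h$ with $\|h\|\le1$ and all $\theta$ near $e_1$. Choose the sets $V_j$ in this neighborhood.

Apply Lemma 3 to $\{W(h):\|h\|\le1\}$ with sufficiently high accuracy, obtaining $X'$. Then let $X=X'+\sigma\Gamma$, where $\Gamma$ is an independent standard Gaussian vector and $\sigma>0$ is small. The density of $X$ is positive and $C^\infty$.

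Adding independent noise cannot increase $\|P_\theta W(h)\|$. By Lemma 3(b), each label can still be recovered from $\varphi_j^\top X$ with probability tending to one as $\sigma\to0$. We can thus arrange that $X$ imitates the example with accuracy $\varepsilon$, that
$$\|P_\theta W(\rho_n)\|\le q_{n+1}/2+\varepsilon\qquad\big(n<K,\ \theta\notin\textstyle\bigcup_jV_j\big),\tag{4.20}$$
and that $\|m(X)/\tau-W(\rho_0)\|\le\varepsilon$. Since $\|G^2\|+\|G^2+\tau F\|\le\sqrt3+2<4$, the moment bound can be met as well.

Suppose that $\|r_k/\tau-W(\rho_k)\|\le e_k$, where $k<K$ and $e_k\ge\varepsilon$ is small. The maximizing direction satisfies
$$\|P_{\theta_{k+1}}W(\rho_k)\|\ge\|P_{\varphi_{k+1}}W(\rho_k)\|-2e_k\ge q_{k+1}-4e_k.$$
By (4.20), it belongs to $\bigcup_jV_j$. Lemma 4 then gives the corresponding bound at time $k+1$, with $e_{k+1}=C'\sqrt{e_k}$ and $C'$ independent of $\varepsilon$.

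Starting from $e_0=\varepsilon$, all of $e_0,\dots,e_K$ tend to zero with $\varepsilon$. For small enough $\varepsilon$, therefore, $\|r_k\|\ge\tau\|\rho_k\|/2$ for all $k\le K$. Neither $\tau$ nor the constant in (4.6) depends on $K$. $\square$

*Proof of Theorem 3.* Let $\mathcal U_n$ be the space of polynomials of degree at most $n$ that are orthogonal in $L^2(\mathbb B^p)$ to all polynomials of lower degree. Its dimension is $D_n\le(n+1)^{p-1}$. Let $Q_n$ be the orthogonal projection onto it.

Given $\theta^\top X=t$, we have $X=t\theta+\sqrt{1-t^2}\,U$, where $U$ is uniform on the unit ball of $\theta^\perp$. The odd moments of $U$ vanish, so $P_\theta$ maps polynomials to polynomials without raising the degree. Being self-adjoint, it commutes with every $Q_n$. Consequently, along any run,
$$\|Q_nr_k\|\le\|Q_nm\|\qquad\text{for all }n,k.\tag{4.21}$$

On $\mathcal U_n$, the operator $P_\theta$ has rank one. Its range is spanned by the Gegenbauer ridge polynomial $C_n^{p/2}(\theta^\top x)$. Petrushev's decomposition [17] states that the average of these rank-one projections over uniform $\theta$ is a multiple of the identity on $\mathcal U_n$. Taking traces shows that the multiple is $1/D_n$.

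Put $a_k=\|r_k\|^2$. Since a maximum is at least an average, for every $N$,
$$a_k-a_{k+1}=\max_\theta\|P_\theta r_k\|^2\ge\sum_n\frac{\|Q_nr_k\|^2}{D_n}\ge\frac1{D_N}\Big(a_k-\sum_{n>N}\|Q_nm\|^2\Big),\tag{4.22}$$
where the last inequality uses (4.21). This proves the assertion for polynomials.

By Jackson's theorem, there is $M=C(s,p)\|m\|_{W_2^s}$ such that $\|m\|\le M$ and
$$\sum_{n>N}\|Q_nm\|^2\le M^2(N+1)^{-2s}\qquad(N\ge0).$$
We may assume that the $a_k$ are positive. Take $N+1=\lceil(2M^2/a_k)^{1/(2s)}\rceil$, and put $\beta=2s/(p-1)$ and $b_k=(M^2/a_k)^{1/\beta}$. Then (4.22) gives $a_{k+1}\le a_k(1-c/b_k)$ with $c=c(s,p)>0$. Hence
$$b_{k+1}\ge b_k(1-c/b_k)^{-1/\beta}\ge b_k+c/\beta.$$
It follows that $a_k\le M^2(ck/\beta)^{-\beta}$. $\square$

## 5. Discussion

In the distribution-free setting of Huber and Jones, the worst-case exponent of projection pursuit regression is exactly $\alpha_*$. Access to every direction and every univariate function does not improve it, even in the plane. This supplies the lower bound needed to conclude that refitting, as in [1, 20], is polynomially faster than the original algorithm in the worst case. Theorem 3 identifies a setting where that advantage disappears: under the uniform design each step commutes with the decomposition by degree, so the residual keeps the smoothness of $m$.

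The results have limits. The density in Theorem 1 is bounded above but not below, and its regression function is only guaranteed to be square integrable. The design in Theorem 2 depends on the horizon $K$. We have not determined the exponent on $\{\|m\|_{\rm PP}\le1\}$ for densities bounded both above and below on a ball, or for the uniform density itself. Finally, all three theorems concern the population algorithm. Finite-sample risk also depends on the smoother used at each step.
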